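# A one-derivative proof of Gessel's product formula for binary trees and tanglegrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the cycle index series of leaf-labelled binary trees. Gessel gave a product formula for the coefficients of every power of $1-R$, extending the formula with which Billey, Konvalinka and Matsen counted tanglegrams. We prove his theorem by taking a single partial derivative. We then recover his counts of unordered and unrooted tanglegrams without species, and give a closed formula for the number of unrooted binary trees fixed by a permutation.

## 1. Introduction

We work with formal power series in $p_1,p_2,\dots$. For such a series $F$, put
$$F_d=F(p_d,p_{2d},p_{3d},\dots),$$
which is the plethysm $p_d[F]$. If $F$ has constant term $1$, then $F^\beta$ means $\exp(\beta\log F)$.

For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ with $m_i$ parts equal to $i$, put $p_\lambda=\prod_i p_i^{m_i}$ and $z_\lambda=\prod_i i^{m_i}m_i!$. Write $\langle F\rangle_\lambda$ for the coefficient of $p_\lambda/z_\lambda$ in $F$. Call $\lambda$ *binary* if all its parts are powers of $2$, including $2^0=1$.

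Let $R$ be the unique series with zero constant term such that
$$R=p_1+\tfrac12\,(R^2+R_2), \tag{1}$$
that is, $R=p_1+h_2[R]$. Its coefficient $r_\lambda=\langle R\rangle_\lambda$ counts the leaf-labelled rooted binary trees fixed by a permutation of cycle type $\lambda$. This standard fact is reproved in Section 3 and is not needed before then.

**Theorem 1** (Gessel [3, Theorem 6.1]). *The series $G=1-R$ satisfies $G=(G_2-2p_1)^{1/2}$. For every $\alpha$, whether a number or an indeterminate,*
$$G^{-\alpha}=\sum_{\lambda\ \mathrm{binary}}\frac{p_\lambda}{z_\lambda}\prod_{j=1}^{\ell}\bigl(\alpha+2\lambda_{j+1}+\dots+2\lambda_\ell\bigr).$$

### Earlier proofs

Billey, Konvalinka and Matsen [1, Proposition 4] discovered the case $\alpha=-1$. They first prove a polynomial identity involving a sum over subsets, and then use it to verify the formula by a second induction.

Fusy [2] proved the same case bijectively, by deleting from a tree the leaves in a longest cycle of the permutation. This requires an analysis of the orbits of vertices and edges, and a separate argument for permutations with one cycle.

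For general $\alpha$, the only proof I know is Gessel's. Following an approach of Wagner [7], he expands $(G_2-2p_1)^{-\alpha/2}$ by the binomial theorem. This gives a recurrence that deletes all the 1s from $\lambda$ and halves the other parts. He then splits and rescales the stated product, together with $z_\lambda$, to check that it satisfies the same recurrence.

### What is new

The main contribution is the proof in Section 2. It rests on the observation that, for $k$ a power of $2$,
$$k\frac{\partial}{\partial p_k}G^{-\alpha}=\alpha\,G^{-\alpha-2k}\qquad\text{when }p_1=\dots=p_{k-1}=0 .$$
Each use of this identity produces one factor of the product, so the formula need not be known in advance. The proof uses no series expansion, summation identity, rescaling of partitions or bijection. The same derivative shows that the coefficients at non-binary partitions vanish.

The quadratic equation for $G$ and the idea of varying the exponent are Gessel's. The operators $k\,\partial/\partial p_k$ are standard [5, §I.5]. Fusy also deletes one part at a time, but he deletes the largest and we delete the smallest.

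Section 3 gives elementary proofs of the three tanglegram counts in [3]. It includes a closed formula for unrooted trees that is not stated there.

## 2. Proof of Theorem 1

If $\mu$ is obtained from $\lambda$ by deleting one part $k$, then $k\,\partial/\partial p_k$ sends $p_\lambda/z_\lambda$ to $p_\mu/z_\mu$. Hence, for any series $F$,
$$\langle F\rangle_\lambda=\Bigl\langle k\frac{\partial F}{\partial p_k}\Bigr\rangle_\mu. \tag{2}$$

Substituting $R=1-G$ in (1) gives $G^2=G_2-2p_1$, which is the first assertion. Replacing each $p_i$ by $p_{ij}$ gives
$$G_j^2=G_{2j}-2p_j\qquad(j\ge1). \tag{3}$$

Let $\lambda$ be any nonempty partition, let $k$ be its smallest part, and let $\mu$ be $\lambda$ with one copy of $k$ deleted. Let $d$ be the power of $2$ with $d\le k<2d$.

Set $p_1=\dots=p_{k-1}=0$. This affects no coefficient at $\lambda$ or $\mu$. Now (3) says $G_j^2=G_{2j}$ for $j<k$, so repeated squaring of $G=G_1$ gives $G^d=G_d$. One more squaring gives $G^{2d}=G_{2d}-2p_d$, and so
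$$G^{-\alpha}=(G_{2d}-2p_d)^{-\alpha/(2d)} .$$
Since $k<2d$, the series $G_{2d}$ does not involve $p_k$. Applying $k\,\partial/\partial p_k$ therefore gives $\alpha G^{-\alpha-2k}$ if $k=d$, and $0$ otherwise. By (2),
$$\langle G^{-\alpha}\rangle_\lambda=
\begin{cases}
\alpha\,\langle G^{-(\alpha+2k)}\rangle_\mu&\text{if $k$ is a power of 2},\\
0&\text{otherwise.}
\end{cases} \tag{4}$$

Use (4) to delete $\lambda_\ell,\lambda_{\ell-1},\dots,\lambda_1$ in turn, ending at the constant term $1$. The result is $0$ unless $\lambda$ is binary, in which case it is
$$\alpha\,(\alpha+2\lambda_\ell)\,(\alpha+2\lambda_{\ell-1}+2\lambda_\ell)\cdots(\alpha+2\lambda_2+\dots+2\lambda_\ell).\qquad\blacksquare$$

**Example.**
$$\langle G^{-\alpha}\rangle_{(4,2,1)}=\alpha\,\langle G^{-\alpha-2}\rangle_{(4,2)}=\alpha(\alpha+2)\,\langle G^{-\alpha-6}\rangle_{(4)}=\alpha(\alpha+2)(\alpha+6).$$

**Remark.** The same proof applies to the series with constant term $1$ satisfying $G^q=G_q-qp_1$, for any integer $q\ge2$. Take $d$ to be the power of $q$ with $d\le k<qd$. Then $\langle G^{-\alpha}\rangle_\lambda$ is $\prod_j(\alpha+q\lambda_{j+1}+\dots+q\lambda_\ell)$ if all parts of $\lambda$ are powers of $q$, and is $0$ otherwise. No novelty is claimed for this formula; see Gessel's talk [4] on such $q$-ary products.

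## 3. The tanglegram counts

The proof of Theorem 1 is complete. We now derive the enumerative results of [3] from it.

In a *rooted tree*, every vertex has zero or two children, which are unordered. In an *unrooted tree*, every vertex has degree $1$ or $3$. In both cases the leaves carry distinct labels and the other vertices are unlabelled.

A *tanglegram* with $n$ leaves is an ordered pair of rooted trees on $[n]=\{1,\dots,n\}$, up to simultaneous relabelling. The *unrooted* version uses unrooted trees. The *unordered* versions use unordered pairs, with repetition allowed.

For a permutation $\sigma$ of $[n]$ with cycle type $\lambda$, let $r_\lambda$ and $u_\lambda$ be the numbers of rooted and unrooted trees on $[n]$ fixed by $\sigma$. Let $\lambda^2$ be the cycle type of $\sigma^2$, and put
$$P_\lambda(x)=\prod_{j=2}^{\ell}\bigl(2(\lambda_j+\dots+\lambda_\ell)-x\bigr).$$

**Theorem 2.** *Let $\lambda$ be a partition of $n\ge1$.*

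*(a) $r_\lambda=P_\lambda(1)$ if $\lambda$ is binary, and $r_\lambda=0$ otherwise.*

*(b) If $n\ge2$, then*
$$u_\lambda=\begin{cases}
2P_\lambda(2)-P_\lambda(3)&\text{if $\lambda$ is binary},\\
P_\lambda(3)&\text{if every part of $\lambda$ is 3 times a power of 2},\\
0&\text{otherwise.}
\end{cases}$$

*(c) The numbers of unordered, unrooted, and unordered unrooted tanglegrams with $n$ leaves are, respectively,*
$$a_n=\sum_{\lambda\vdash n}\frac{r_\lambda^2+r_{\lambda^2}}{2z_\lambda},\qquad
b_n=\sum_{\lambda\vdash n}\frac{u_\lambda^2}{z_\lambda},\qquad
c_n=\sum_{\lambda\vdash n}\frac{u_\lambda^2+u_{\lambda^2}}{2z_\lambda}.$$

Part (a) is the formula of [1]. Part (c) is due to Gessel, who obtains $u_\lambda$ as a coefficient of a plethystic expression. Part (b) evaluates that coefficient.

In this section we *define* $R=\sum r_\lambda p_\lambda/z_\lambda$ and $U=\sum u_\lambda p_\lambda/z_\lambda$, both with zero constant term. We will check that this $R$ satisfies (1), using a standard counting fact.

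**Lemma 3.** *Let $\sigma$ have type $\lambda\vdash n$. Consider the tuples $(T_1,\dots,T_d)$ of rooted trees whose label sets partition $[n]$.*

*(i) The number with $\sigma T_i=T_i$ for all $i$ is $\langle R^d\rangle_\lambda$.*

*(ii) The number with $\sigma T_i=T_{i+1}$ for all $i$ modulo $d$ is $\langle R_d\rangle_\lambda$.*

*Proof.* (i) By (2), we obtain $\langle R^d\rangle_\lambda$ by applying one operator $k\,\partial/\partial p_k$ for each $k$-cycle of $\sigma$ and taking the constant term. Leibniz's rule expands this as a sum over all distributions of the cycles among the $d$ factors. If the cycles given to the $i$th factor have type $\nu(i)$, the corresponding term is $r_{\nu(1)}\cdots r_{\nu(d)}$. This counts the tuples with those label sets.

(ii) Both numbers are zero unless $\lambda=d\mu=(d\mu_1,\dots,d\mu_\ell)$ for a partition $\mu$. In that case the label set of $T_1$ consists of every $d$th element of each cycle, which allows $d^\ell$ choices. On this set $\sigma^d$ has type $\mu$. The tree $T_1$ can be any tree on it fixed by $\sigma^d$, and $T_1$ determines the other trees. The count is thus $d^\ell r_\mu$, which equals $\langle R_d\rangle_\lambda$ because $z_{d\mu}=d^\ell z_\mu$. $\blacksquare$

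A rooted tree with at least two leaves is fixed by $\sigma$ exactly when its two subtrees at the root are both fixed or are exchanged. Ordering these subtrees in both ways gives $2(R-p_1)=R^2+R_2$, which is (1).

The next lemma replaces the dissymmetry theorem used in [3] by a count of edges, in the spirit of Otter [6].

**Lemma 4.** $U=R-p_1-\tfrac13R^3+\tfrac13R_3$.

*Proof.* Neither side has a constant term or a term in $p_1$ alone of degree one. So let $\sigma$ have type $\lambda\vdash n$ with $n\ge2$, and let $T$ be an unrooted tree fixed by $\sigma$. Then $\sigma$ extends uniquely to an automorphism of $T$. Call an edge *stable* if it is mapped to itself, possibly reversed. Let

- $e$ be the number of stable edges,
- $t$ be the number of vertices incident with three stable edges,
- $w$ be the number of vertices whose three edges are permuted in a 3-cycle.

We claim that
$$e-2t+w=1. \tag{5}$$

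If some edge is reversed, its two sides are exchanged, so $(e,t,w)=(1,0,0)$. If the three branches at some vertex are permuted in a 3-cycle, then $(e,t,w)=(0,0,1)$.

Suppose neither happens. The centre of $T$ is a vertex or an unreversed stable edge, so some vertex is fixed. The path between two fixed vertices is fixed pointwise, so the fixed vertices and stable edges form a tree $S$. A fixed leaf of $T$ has degree $1$ in $S$. At any other fixed vertex, the three edges undergo the identity or a transposition, so its degree in $S$ is $3$ or $1$. Summing degrees over the $e+1$ vertices of $S$ gives $2e=3t+(e+1-t)$. Since $w=0$, this is (5).

Now sum (5) over all $T$ fixed by $\sigma$. Placing a root in the middle of a stable edge produces each fixed rooted tree exactly once, so $\sum e=r_\lambda$.

A triple of rooted trees whose label sets partition $[n]$ is the same as an unrooted tree with a chosen vertex of degree $3$ and an ordering of its branches. A vertex counted by $t$ gives six triples as in Lemma 3(i), and a vertex counted by $w$ gives three triples as in Lemma 3(ii). All triples of these two kinds arise in this way. Hence $6\sum t=\langle R^3\rangle_\lambda$ and $3\sum w=\langle R_3\rangle_\lambda$, so
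$$u_\lambda=r_\lambda-\tfrac13\langle R^3\rangle_\lambda+\tfrac13\langle R_3\rangle_\lambda.\qquad\blacksquare$$

Lemma 4 is equivalent to Gessel's formula $U=h_3[R]+p_1R+R-R^2-p_1$. To see this, substitute $R_2=2R-2p_1-R^2$ in $h_3[R]=\frac16(R^3+3RR_2+2R_3)$.

*Proof of Theorem 2.* For nonempty $\lambda$, Theorem 1 says that $\langle G^x\rangle_\lambda$ is $-xP_\lambda(x)$ if $\lambda$ is binary, and $0$ otherwise. Taking $x=1$ gives (a).

Substituting $R=1-G$ in Lemma 4 gives
$$U=\tfrac23-p_1-G^2+\tfrac13G^3+\tfrac13R_3 .$$
The terms $-G^2+\frac13G^3$ contribute only at binary $\lambda$, where they give $2P_\lambda(2)-P_\lambda(3)$. The term $\frac13R_3$ contributes only at $\lambda=3\mu$ with $\mu$ binary, where it gives $3^{\ell-1}P_\mu(1)=P_\lambda(3)$. This proves (b).

For (c) we use Burnside's lemma, an alternative that Gessel notes in the rooted case. Suppose $\sigma$ fixes $f$ trees of the given kind and $\sigma^2$ fixes $g$. Then $\sigma$ fixes $f^2$ ordered pairs. It fixes an unordered pair when it fixes both members or exchanges two distinct members, so the number of fixed unordered pairs is
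$$\binom{f+1}{2}+\frac{g-f}{2}=\frac{f^2+g}{2}.$$
These fixed-point counts are the coefficients of the corresponding cycle index series in [3]. A proportion $1/z_\lambda$ of all permutations of $[n]$ have type $\lambda$, so averaging over $\sigma$ gives (c). $\blacksquare$

**Example.** For $n=6$, part (b) gives the following values. All other partitions have $u_\lambda=u_{\lambda^2}=0$.

| $\lambda$ | $1^6$ | $2\,1^4$ | $2^2\,1^2$ | $2^3$ | $4\,1^2$ | $4\,2$ | $3^2$ | $6$ |
|---|---|---|---|---|---|---|---|---|
| $z_\lambda$ | 720 | 48 | 16 | 48 | 8 | 8 | 18 | 6 |
| $u_\lambda$ | 105 | 15 | 5 | 19 | 1 | 3 | 3 | 1 |
| $u_{\lambda^2}$ | 105 | 105 | 105 | 105 | 5 | 5 | 3 | 3 |

Thus $b_6=31$ and $c_6=(31+13)/2=22$, in agreement with the tables in [3].
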